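\documentclass[article,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rigidity of the Newman-Janis algorithm in higher-derivative gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr geometry is shown to be the only possible rotating, asymptotically flat vacuum solution of Newman-Janis (Kerr-Schild) or Carter-separable type in any metric theory that adds to Einstein equations higher-derivative terms analytic in the curvature. The result is exact in the spin and in the couplings.
\end{abstract}

\maketitle

\section{Introduction}

In 1965 Newman and Janis recovered Kerr geometry \cite{Kerr63} from Schwarzschild geometry by a complex substitution \cite{NJ65}. The success of the recipe was later related to the linearity of Einstein equations for Kerr-Schild metrics \cite{GG75} and to uniqueness properties of its output \cite{Drake00,Ayon16}. Ferraro \cite{Ferraro14} left the Kerr-Schild potential free and showed that Einstein equations fix it to be the one given by the recipe. He suggested that this could hardly happen in other theories. The evidence gathered so far concerns particular theories. Hansen and Yunes \cite{Yunes13} exhibited a failure in quadratic gravity with a scalar field, and Ett and Kastor \cite{Ett11} found obstacles to the Kerr-Schild ansatz in Lovelock gravity. Aliev \cite{Aliev26} proved that a potential with one free radial function gives only Kerr-AdS geometry in quadratic $f(R)$ gravity, and asked about other higher-curvature theories (see Ref.~\cite{Esmer26} for the charged case). Pantig and \"Ovg\"un \cite{Pantig26} gave a perturbative test to be applied case by case.

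A second family of recipes keeps the Carter constant rather than the Kerr-Schild form. It includes the usual form of the modified algorithm of Azreg-A\"{\i}nou \cite{Azreg14} and metrics widely used in tests of general relativity \cite{Johannsen13,PK18}. Searches for Killing tensors in modified gravity have been made for given theories at slow rotation \cite{Owen21}. Kerr geometry has also been singled out without field equations, by adding a Killing-Yano tensor and separable wave equations to the hypotheses \cite{Baines26}.

We will treat both families, for all purely metric theories that contain the Einstein term, have no cosmological constant and are analytic in the curvature. We will prove that the free Kerr-Schild potential, if analytic at infinity, must be Kerr's. We will also prove that an asymptotically flat separable solution with nonzero mass and angular momentum must be Kerr geometry. Thus, if Kerr geometry does not solve the theory, no such rotating solution exists. Splitting field equations according to their dependence on $\cos\theta$ is an old device \cite{Carter68,Drake00,Aliev26}. The new ingredient is that rotation creates a second region of small curvature, at fixed radius and large imaginary $\theta$, where the Einstein term dominates whatever the couplings are.

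In Section \ref{sec:II} we describe the two families. In Section \ref{sec:III} we define the theories and estimate the Ricci tensor of their solutions. In Section \ref{sec:IV} we state and prove the results. Section \ref{sec:V} contains the conclusions. The signature is mostly plus, all functions are smooth, and a prime means $d/dr$.

\section{Two families of rotating geometries}\label{sec:II}

\subsection{Kerr-Schild geometries}

Flat space-time of dimension $4+n$ reads, in twisted spheroidal coordinates,
\begin{equation}
\overline{\mathbf g}=-dt^2+(dr+a\sin^2\theta\,d\phi)^2+\rho^2(d\theta^2+\sin^2\theta\,d\phi^2)+r^2\cos^2\theta\,d\Omega_n^2\ ,\qquad \rho^2\doteq r^2+a^2\cos^2\theta\ ,
\end{equation}
where the last term of $\overline{\mathbf g}$ is absent if $n=0$. Applied to a static seed with $g_{tt}g_{rr}=-1$ and areal radius $r$, the Newman-Janis algorithm produces
\begin{equation}
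\mathbf g=\overline{\mathbf g}+f\,\mathbf k\otimes\mathbf k\ ,\qquad \mathbf k=dt-dr-a\sin^2\theta\,d\phi\ .\label{KS}
\end{equation}
Different complexification rules give different potentials $f$. The Ricci-flat geometries of Kerr and of Myers and Perry \cite{MP86} correspond to $f=\mu\,r^{1-n}/\rho^2$.

The vector $k^\mu\partial_\mu=-\partial_t-\partial_r$ is null and affinely geodesic. Hence $R^\mu_{\ \nu}$ is linear in $f$, and $R=\overline\nabla_\mu\overline\nabla_\nu(fk^\mu k^\nu)$ \cite{GG75}. The volume element depends on $r$ through $r^n\rho^2$, so for time-independent $f$
\begin{equation}
R=\frac{\partial_r^2(r^n\rho^2f)}{r^n\rho^2}\ .\label{scalar}
\end{equation}

\subsection{Separable geometries}

We call a four-dimensional geometry {\it separable} if it has the form of Benenti and Francaviglia \cite{Carter68,BF79},
\begin{equation}
\Sigma\ \mathbf g^{-1}=\Delta(r)\,\partial_r^2+\partial_\theta^2+N^{ij}\partial_i\partial_j\ ,\qquad i,j=t,\varphi\ ,\label{sep}
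\end{equation}
where $\Sigma$ and each $N^{ij}$ are sums of a function of $r$ and a function of $\theta$. This is the standard form of a stationary axisymmetric metric whose Hamilton-Jacobi equation separates for particles of any mass.

We call the geometry (\ref{sep}) {\it asymptotically flat}, with mass $M$ and angular momentum $J$, if for $r\to\infty$
\begin{equation}
\frac{\Sigma}{r^2}\to1\ ,\quad g^{rr}\to1\ ,\quad r^2\sin^2\theta\,g^{\varphi\varphi}\to1\ ,\quad g^{tt}=-1-\frac{2M}{r}+\dots\ ,\quad g^{t\varphi}=-\frac{2J}{r^3}+\dots\ ,
\end{equation}
and the radial functions have asymptotic expansions in powers of $1/r$ that can be differentiated term by term. The expansions need not converge, so Yukawa tails are allowed. Such a geometry has
\begin{equation}
\Sigma=u(r)+V(\theta)\ ,\quad N^{tt}=-A(r)-W(\theta)\ ,\quad N^{t\varphi}=B(r)\ ,\quad N^{\varphi\varphi}=\frac1{\sin^2\theta}+C(r)\ ,\label{AF}
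\end{equation}
with $B,C\to0$.

A special role is played by the geometries (\ref{sep}), asymptotically flat or not, with
\begin{equation}
\Sigma=u+y\ ,\quad N^{tt}=-(A+y)\ ,\quad N^{t\varphi}=B\ ,\quad N^{\varphi\varphi}=-\alpha\left(\frac1y+\frac1\Delta\right),\qquad y\doteq-\alpha\sin^2\theta\ .\label{class}
\end{equation}
Here $\alpha\neq0$ is a constant and $u,A,B,\Delta$ are arbitrary functions of $r$. Kerr geometry is the case
\begin{equation}
\alpha=a^2\ ,\quad u=r^2+a^2\ ,\quad \Delta=u-h\ ,\quad A=\frac{u^2}{\Delta}\ ,\quad B=-\frac{a\,h}{\Delta}\label{GG}
\end{equation}
with $h=2Mr$. For arbitrary $h(r)$, Eq.~(\ref{GG}) describes the geometry (\ref{KS}) with $f=h/\rho^2$, apart from the term $r^2\cos^2\theta\,d\Omega_n^2$. The new time and azimuth are defined by $dt+h\,dr/\Delta$ and $d\varphi=d\phi+a\,dr/\Delta$. Up to a redefinition of $r$, the class (\ref{class}) also contains the metrics of Ref.~\cite{Johannsen13}, and those of Ref.~\cite{Azreg14} whose conformal factor is a radial function plus $a^2\cos^2\theta$.

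\subsection{Ricci tensor of a separable geometry}

Let $\partial_\sigma\doteq\sqrt\Delta\,\partial_r$. The metric (\ref{sep}) is $\Sigma\,(d\sigma^2+d\theta^2)+\gamma_{ij}dx^idx^j$ with $\gamma=\Sigma N^{-1}$. Define
\begin{equation}
D\doteq-\det N\ ,\qquad P\doteq\sqrt{-\det\gamma}=\Sigma/\sqrt D\ .
\end{equation}
The usual reduction along two commuting Killing vectors gives
\begin{equation}
R^i_{\ j}=-\frac{\partial_I\left(P\,\gamma^{ik}\partial_I\gamma_{kj}\right)}{2\,\Sigma P}\ ,\qquad
R_{\sigma\theta}=-\nabla_\sigma\nabla_\theta\ln P-\frac14\,{\rm tr}\left(\gamma^{-1}\partial_\sigma\gamma\ \gamma^{-1}\partial_\theta\gamma\right),\label{reduction}
\end{equation}
where $I$ is summed over $\sigma,\theta$, and $\nabla$ belongs to $\Sigma\,(d\sigma^2+d\theta^2)$. We substitute $\gamma^{-1}\partial\gamma=\partial\ln\Sigma-\partial N\,N^{-1}$. Since $\partial_\sigma\partial_\theta$ annihilates $\Sigma$ and $N$, we have $\partial_\sigma\partial_\theta\ln\Sigma=-\partial_\sigma\ln\Sigma\ \partial_\theta\ln\Sigma$ and $\partial_\sigma\partial_\theta\ln D=-{\rm tr}(\partial_\sigma N\,N^{-1}\partial_\theta N\,N^{-1})$. Then
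\begin{equation}
R_{\sigma\theta}=-\frac32\,\partial_\sigma\partial_\theta\ln P\ ,\qquad R^t_{\ t}+R^\varphi_{\ \varphi}=-\frac{(\partial_\sigma^2+\partial_\theta^2)P}{\Sigma P}\ .\label{RicP}
\end{equation}
The first identity is the one behind the classical Robertson condition for separability.

For the traceless part of $R^i_{\ j}$ we use $N^{-1}=-{\rm adj}\,N/D$. The adjugate of a $2\times2$ matrix is linear, and $\partial_IN\ {\rm adj}\,\partial_IN$ is a multiple of the identity. So, up to a multiple of $\delta^i_j$,
\begin{equation}
R^i_{\ j}=-\frac{(LN\ {\rm adj}\,N)^i_{\ j}}{2\,\Sigma D}\ ,\qquad LF\doteq\frac DP\,\partial_I\left(\frac PD\,\partial_IF\right).
\end{equation}
In terms of the three ratios $\lambda^{ij}\doteq LN^{ij}/N^{ij}$ (no sum),
\begin{equation}
R^t_{\ t}-R^\varphi_{\ \varphi}=-\frac{N^{tt}N^{\varphi\varphi}}{2\,\Sigma D}\,(\lambda^{tt}-\lambda^{\varphi\varphi})\ ,\qquad
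R^\varphi_{\ t}=-\frac{N^{t\varphi}N^{\varphi\varphi}}{2\,\Sigma D}\,(\lambda^{t\varphi}-\lambda^{\varphi\varphi})\ .\label{Riclambda}
\end{equation}

\section{Gravity with higher derivatives}\label{sec:III}

\subsection{Field equations}

We consider vacuum equations
\begin{equation}
E_{\mu\nu}\doteq G_{\mu\nu}+H_{\mu\nu}=0\ .\label{eom}
\end{equation}
The symmetric tensor $H_{\mu\nu}$ is a sum, with constant coefficients, of contractions of products of ${\rm Riem},\nabla{\rm Riem},\dots,\nabla^K{\rm Riem}$ with the metric and the volume form, for some finite $K$. Each factor $\nabla^k{\rm Riem}$ has {\it weight} $k+2$, and every term is required to have total weight at least $4$.

The theory is {\it polynomial} if the sum is finite. It is {\it analytic} if the orthonormal components of $H_{\mu\nu}$ are power series in those of the $\nabla^k{\rm Riem}$ that converge near zero; polynomial theories are a particular case. Any Lagrangian $R+\dots$, where the dots are an analytic series of invariants of weight at least $4$, leads to such equations. Examples are quadratic, cubic and Lovelock gravities and analytic $f(R)$ theories. Parity may be violated, and the couplings need not be small.

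\subsection{Regions of small curvature}

Take a frame $\{\mathbf e_{\hat a}\}$, possibly complex, and a positive function $\ell$ that is large in the region considered. We write $F=\mathcal O(\ell^{-p})$ if, for every $k\geq0$, the $k$-fold frame derivatives of $F$ are bounded by a constant times $\ell^{-p-k}$. For tensors this refers to frame components. We call the region {\it weak} if $g^{\hat a\hat b}$ is $\mathcal O(1)$ and uniformly close to $\eta^{\hat a\hat b}$, and the coefficients of the commutators $[\mathbf e_{\hat a},\mathbf e_{\hat b}]$ are $\mathcal O(\ell^{-1})$.

In a weak region the connection is $\mathcal O(\ell^{-1})$, so $\nabla^k{\rm Riem}=\mathcal O(\ell^{-k-2})$ and $H_{\hat a\hat b}=\mathcal O(\ell^{-4})$. Every solution of Eq.~(\ref{eom}) therefore satisfies
\begin{equation}
R_{\hat a\hat b}=\mathcal O(\ell^{-4})\ .\label{W1}
\end{equation}
For solutions in four dimensions we will need a sharper estimate:
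\begin{equation}
{\rm Riem}=\mathcal O(\ell^{-3})\qquad\Longrightarrow\qquad R_{\hat a\hat b}-\tfrac14R\,g_{\hat a\hat b}=\mathcal O(\ell^{-8})\ .\label{W2}
\end{equation}

To prove it, look first at the terms of $H_{\mu\nu}$ that are linear in the curvature. Commuting derivatives only produces nonlinear terms of the same weight, and pairs of volume forms can be traded for metrics. If no volume form remains, some index of the Riemann tensor is contracted with another of its indices or with a derivative. By the contracted Bianchi identity, the term is then made of derivatives of the Ricci tensor. If one volume form remains, at least three of its indices are contracted, because $H_{\mu\nu}$ is symmetric. The term is then a commutator, or it vanishes by one of the Bianchi identities. Since weights are even in four dimensions, $H_{\mu\nu}$ consists of

\smallskip
a) second or higher derivatives of the Ricci tensor;

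b) products of two undifferentiated Riemann tensors;

c) quadratic terms with at least two more derivatives, and terms of degree three or higher.
\smallskip

The terms c) add up to $\mathcal O(\ell^{-8})$. The terms b) are $\mathcal O(\ell^{-6})$, and so are the terms a), by Eq.~(\ref{W1}). Hence $R_{\hat a\hat b}=\mathcal O(\ell^{-6})$. With this improvement the terms a) become $\mathcal O(\ell^{-8})$, and in b) the Riemann tensor can be replaced by the Weyl tensor with an error $\mathcal O(\ell^{-9})$. Finally, a symmetric two-index tensor quadratic in the Weyl tensor is a pure trace, because the square of the Lorentz representation $(2,0)\oplus(0,2)$ does not contain $(1,1)$. This proves Eq.~(\ref{W2}).

\subsection{Complex polar angle}\label{sec:strip}

For a geometry (\ref{class}) with $\Delta\neq0$ we use the frame
\begin{equation}
\mathbf e_{\hat0}=\partial_t\ ,\qquad\mathbf e_{\hat1}=\frac{\partial_\sigma}{\sqrt\Sigma}\ ,\qquad\mathbf e_{\hat2}=\frac{\partial_\theta}{\sqrt\Sigma}\ ,\qquad\mathbf e_{\hat3}=\frac{\partial_\varphi}{\sqrt\Delta\,\sin\theta}\ ,\label{frame}
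\end{equation}
and we set $\ell=|\Sigma|^{1/2}$. The nonzero components of the inverse metric are
\begin{equation}
g^{\hat1\hat1}=g^{\hat2\hat2}=1\ ,\qquad g^{\hat0\hat0}=-\frac{A+y}{u+y}\ ,\qquad g^{\hat3\hat3}=\frac{\Delta+y}{u+y}\ ,\qquad g^{\hat0\hat3}=\frac{B\sqrt\Delta\,\sin\theta}{u+y}\ .\label{gram}
\end{equation}
Up to numerical factors, the commutator coefficients are $\Sigma^{-1/2}$ times
\begin{equation}
\partial_\sigma\ln\Sigma\ ,\qquad\partial_\theta\ln\Sigma\ ,\qquad\partial_\sigma\ln\Delta\ ,\qquad\cot\theta\ .\label{comm}
\end{equation}
We keep $r$ real and let $\theta$ move in the half-strip
\begin{equation}
|{\rm Re}\,\theta-\pi/4|<\pi/8\ ,\qquad{\rm Im}\,\theta\geq0\ .
\end{equation}
Let $r$ stay in a compact interval and ${\rm Im}\,\theta\to\infty$; we call this region the {\it far end} of the strip. There $\ell^2\sim|y|\to\infty$ and $g^{\hat a\hat b}=\eta^{\hat a\hat b}+\mathcal O(\ell^{-1})$. The functions (\ref{comm}) are bounded together with all their $\sigma$ and $\theta$ derivatives. So {\it the far end is a weak region, whatever the radial functions are}. This is where $\alpha\neq0$ is essential.

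The field equations reach the far end in two situations.

\smallskip
1) {\it The theory is polynomial, and Eq.~(\ref{eom}) holds on some real open set.} In the coordinates $(t,r,\cos\theta,\varphi)$ the components $E_{\mu\nu}$ are rational in $\cos\theta$ and in the volume density, with coefficients that are smooth in $r$. For $r$ near any given value, the equations can be continued to the far end along a path that avoids the finitely many singular values of $\cos\theta$. A possible change of sign of the volume form does not affect the estimates.

\smallskip
2) {\it The theory is analytic, Eq.~(\ref{eom}) holds for large $r$, and}
\begin{equation}
\Delta\to\infty\ ,\qquad u/\Delta\to1\ ,\qquad A/\Delta\to1\ ,\qquad B\to0\ ,\label{falloff}
\end{equation}
{\it with bounded $\sigma$ derivatives of all positive orders for $\ln\Delta$, $u/\Delta$, $A/\Delta$ and $B$.} In the strip, $y$ stays at a bounded distance from the sector $|{\rm Re}\,y|\leq|{\rm Im}\,y|$. So, for large $r$, $|\Sigma|$ is comparable to $\Delta+|y|$. The components (\ref{gram}) then tend to $\eta^{\hat a\hat b}$ as $r\to\infty$, uniformly on the whole strip, and the functions (\ref{gram}) and (\ref{comm}) are bounded with all their derivatives. Thus the whole strip is weak. For $r$ large enough, the curvature and its first $K$ derivatives stay inside the domain of convergence of $H_{\mu\nu}$. Then $E_{\mu\nu}$ is holomorphic in $\theta$ on the strip, and it vanishes there because it vanishes for real $\theta$.

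\smallskip
All this remains true if the term $r^2\cos^2\theta\,d\Omega_n^2$ is added to the geometry (\ref{GG}), with $r>0$. The frame is completed with an orthonormal frame of the unit sphere divided by $r\cos\theta$. The new commutator coefficients are proportional to $\Sigma^{-1/2}\partial_\sigma\ln r$, $\Sigma^{-1/2}\tan\theta$ and $(r\cos\theta)^{-1}$, and these are $\mathcal O(\ell^{-1})$ in both situations.

\section{From higher-derivative equations to Kerr geometry}\label{sec:IV}

\subsection{The Kerr-Schild potential}

We start with the problem of Ref.~\cite{Ferraro14}. Axial symmetry of $f$ will not be assumed.

\medskip\noindent
i) {\it Let $a\neq0$, and let $f=O(r^{-n-1})$ be independent of time and analytic in $1/r$ and in the point of the sphere $S^{n+2}$, near $1/r=0$. If the geometry (\ref{KS}) solves an analytic theory, then $f=\mu\,r^{1-n}/\rho^2$ with constant $\mu$. For a polynomial theory and $f=h(r)/\rho^2$, the same holds on any interval of positive $r$ where $\Delta\neq0$, with no condition at infinity.}
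\medskip

We first show that $\rho^2f$ depends only on $r$. In general relativity this follows from circularity \cite{Ayon16}; here we use an induction at infinity. Write
\begin{equation}
\rho^2f=\sum_{j\geq n+1}h_j\,r^{2-j}\ ,
\end{equation}
and suppose that $h_j$ is the first coefficient that is not constant on the sphere. The preceding terms define a geometry $\mathbf g_0$ of the form (\ref{GG}). In the coordinates of Eq.~(\ref{GG}), the map $(t,\varphi)\to(-t,-\varphi)$ is an isometry that preserves the orientation. It reverses $\partial_t$ and fixes $\partial_\theta$, so $E_{t\theta}[\mathbf g_0]=0$ in every theory.

The potentials of $\mathbf g$ and $\mathbf g_0$ differ by $\delta f=h_j\,r^{-j}+O(r^{-j-1})$. The resulting change of $H_{\hat a\hat b}$ is $O(r^{-j-4})$. Up to $O(r^{-j-3})$, the change of $G_{\hat a\hat b}$ is the linearized Einstein tensor of the perturbation $\delta f\,(dt-dr)^2$ of flat space-time in spherical coordinates. For a time-independent perturbation one has $\delta R_{ti}=\frac12\nabla^k(\partial_i\,\delta g_{tk}-\partial_k\,\delta g_{ti})$, with $i,k$ spatial. Therefore
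\begin{equation}
E_{t\theta}[\mathbf g]=-\frac{1}{2r^n}\,\partial_r\left(r^n\,\partial_\theta\,\delta f\right)+O(r^{-j-2})=\frac{j-n}{2}\ \frac{\partial_\theta h_j}{r^{j+1}}+O(r^{-j-2})\ .
\end{equation}
So $\partial_\theta h_j=0$. By continuity at $\theta=0$, and also at $\theta=\pi/2$ if $n>0$, $h_j$ is constant. This contradiction shows that $f=h(r)/\rho^2$.

The geometry now has the form (\ref{GG}) and satisfies Eq.~(\ref{falloff}). By Section \ref{sec:strip}, Eq.~(\ref{W1}) holds at the far end of the strip, in both cases of statement i). Together with Eq.~(\ref{scalar}) it gives
\begin{equation}
\frac{(r^nh)''}{r^n\,(u+y)}=O(y^{-2})\ .
\end{equation}
Hence $(r^nh)''=0$: the scalar curvature vanishes exactly, as it does in Einstein's theory. Then
\begin{equation}
f=\frac{\mu\,r-q}{r^n\rho^2}\ .
\end{equation}

It remains to remove $q$. In the local polynomial case the equations are now rational in $r$, so they too hold for large $r$. There the curvature is $O(r^{-n-3})$ and $H_{\hat a\hat b}=O(r^{-n-5})$, so $R^\theta_{\ \theta}=O(r^{-n-5})$. The mixed Ricci tensor is linear in $f$, and the $\mu$ term does not contribute to it. The leading contribution of $q$ follows from the static formula $R^\theta_{\ \theta}=r^{-n-2}(r^{n+1}f)'$, and equals $q\,r^{-n-4}$. So $q=0$, which proves i).

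\subsection{The radial functions}\label{sec:radial}

We now give up the Kerr-Schild form and allow four independent radial functions.

\medskip\noindent
ii) {\it Let a geometry (\ref{class}) have $\alpha\neq0$, $\Delta\neq0$ and $B\neq0$ on an interval of $r$. If it solves a polynomial theory there, for some open range of $\theta$, then it is Kerr geometry with $Ma\neq0$. The same holds at large $r$ for an analytic theory, under the conditions (\ref{falloff}).}
\medskip

We work at the far end of the strip. There the metric differs by $\mathcal O(\ell^{-1})$ from the metric for which the frame (\ref{frame}) is orthonormal, so their curvatures differ by $\mathcal O(\ell^{-3})$. That second metric is the product of a line and a three-dimensional space, so its Riemann tensor is linear in its Ricci tensor. Equation (\ref{W1}) then gives ${\rm Riem}=\mathcal O(\ell^{-3})$, and Eq.~(\ref{W2}) applies. Thus the Ricci tensor is $O(y^{-2})$ and its traceless part is $O(y^{-4})$.

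Let $b\doteq\Delta B$. Then $D=\Pi/(\Delta\sin^2\theta)$ and $P=\sqrt\Delta\,\sin\theta\ \Sigma/\sqrt\Pi$, where
\begin{equation}
\Pi=y^2+p_1\,y+p_2\ ,\qquad p_1=A+\Delta-\frac{b^2}{\alpha\Delta}\ ,\qquad p_2=A\Delta\ .\label{Pi}
\end{equation}
The second equation (\ref{RicP}) reads $R^t_{\ t}+R^\varphi_{\ \varphi}=(1-\Delta''/2)/y+O(y^{-2})$. Therefore
\begin{equation}
\Delta''=2\ .\label{Delta}
\end{equation}
Since $R_{\sigma\theta}=\Sigma R_{\hat1\hat2}=O(y^{-3})$, the first equation (\ref{RicP}) says that the coefficients of $y^{-1}$ and $y^{-2}$ in $\ln(\Pi/\Sigma^2)$ do not depend on $r$. So $\Pi/\Sigma^2=1+c_1/y+c_2/y^2+O(y^{-3})$ with constant $c_1,c_2$; that is,
\begin{equation}
p_1=2u+c_1\ ,\qquad p_2=u^2+2c_1u+c_2\ .\label{p12}
\end{equation}

The prefactors in Eq.~(\ref{Riclambda}) are of exact orders $y^{-1}$ and $y^{-2}$. The left-hand sides are $R^t_{\ t}-R^\varphi_{\ \varphi}=O(y^{-4})$ and $R^\varphi_{\ t}=R^{\hat3}_{\ \hat0}/(\sqrt\Delta\sin\theta)=O(y^{-9/2})$. As the $\lambda^{ij}$ are rational in $y$, we get
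\begin{equation}
\lambda^{tt}-\lambda^{\varphi\varphi}=O(y^{-3})\ ,\qquad\lambda^{t\varphi}-\lambda^{\varphi\varphi}=O(y^{-3})\ .\label{equal}
\end{equation}

To compute these ratios, write $P/D=\Delta^{3/2}\sin^3\theta\ e^m$, with $m(r,y)=-2\ln\Sigma-\frac32\ln(\Pi/\Sigma^2)$. For a radial function $F$, Eq.~(\ref{Delta}) gives $(L+2)F=(\Delta F)''+\Delta\,m_rF'$. Using $(\partial_\theta y)^2=-4y(y+\alpha)$, one also finds
\begin{equation}
(L+2)\,y=-4(y+\alpha)(2+y\,m_y)\ ,\qquad(L+2)\,\frac1y=\frac4y\left[1+(y+\alpha)\,m_y\right].
\end{equation}
Hence
\begin{align}
\lambda^{t\varphi}+2&=\frac{b''+\Delta\,m_rB'}{B}\ ,\notag\\
\lambda^{\varphi\varphi}+2&=\frac{-y\,m_r\Delta'+4\Delta\left[1+(y+\alpha)\,m_y\right]}{y+\Delta}\ ,\\
\lambda^{tt}+2&=\frac{p_2''+\Delta\,m_rA'-4(y+\alpha)(2+y\,m_y)}{y+A}\ .\notag
\end{align}
The derivatives of $m$ are
\begin{equation}
m_r=-\frac{2u'}{\Sigma}+O(y^{-3})\ ,\qquad 2+y\,m_y=\frac{2u+\frac32c_1}{y}+\frac{c_3-2u^2}{y^2}+O(y^{-3})\ ,
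\end{equation}
with constant $c_3$. Define $\nu\doteq2u'\Delta'-4\Delta$ and $\tilde\nu\doteq p_2''-8u-6c_1$. Then, up to $O(y^{-2})$,
\begin{align}
\Sigma\,(\lambda^{t\varphi}+2)&=\frac{\Sigma\,b''}{B}-\frac{2u'\Delta B'}{B}\ ,\label{l1}\\
\Sigma\,(\lambda^{\varphi\varphi}+2)&=\nu+\frac\Delta y\,\left(4u+6c_1-8\alpha-\nu\right),\label{l2}\\
\Sigma\,(\lambda^{tt}+2)&=\tilde\nu+\frac1y\left[(u-A)\,\tilde\nu-2u'\Delta A'+8u^2-8\alpha u-6\alpha c_1-4c_3\right].\label{l3}
\end{align}
By Eq.~(\ref{equal}) these three expressions agree through order $y^{-1}$. We compare them order by order.

\medskip
{\it Order $y$.} We get $b''=0$.

\medskip
{\it Order $y^0$.} We get $-2u'\Delta B'/B=\nu=\tilde\nu$. Since $\Delta B'/B=\Delta b'/b-\Delta'$, the first equality is $u'b'=2b$. As $b\neq0$, the constant $b'$ is not zero. After a shift of $r$,
\begin{equation}
b=b_1r\ ,\qquad u=r^2+u_0\ ,\qquad\Delta=r^2-2Mr+\Delta_0\ ,
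\end{equation}
with constants $b_1\neq0$, $u_0$, $M$, $\Delta_0$. Then $\nu=4(r^2-\Delta_0)$ and, by Eq.~(\ref{p12}), $\tilde\nu=4u-8u_0-2c_1$.

\medskip
{\it Order $y^{-1}$.} Equation (\ref{l1}) has no such term, so the coefficients in Eqs.~(\ref{l2}) and (\ref{l3}) vanish. The first gives $\nu=4u+6c_1-8\alpha$. Comparison with the two expressions just found for $\nu=\tilde\nu$ yields
\begin{equation}
u_0=\alpha-c_1\ ,\qquad\Delta_0=\alpha-\tfrac12c_1\ .\label{constants}
\end{equation}
In the second, $A$ enters only through
\begin{equation}
A\,\nu+2u'\Delta A'=2u'p_2'-4p_2=16(u-u_0)(u+c_1)-4(u^2+2c_1u+c_2)\ .
\end{equation}
The bracket in Eq.~(\ref{l3}) is therefore a polynomial in $u$ with constant coefficients. Its quadratic term cancels. The coefficient of $u$ is $16(u_0-\alpha)-2c_1=-18\,c_1$. Since $u$ is not constant, $c_1=0$.

\medskip
So $u_0=\Delta_0=\alpha$ and $p_1=2u$. Eliminating $A$ from Eq.~(\ref{Pi}),
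\begin{equation}
p_2=\Delta\,(2u-\Delta)+\frac{b^2}{\alpha}=u^2+\left(\frac{b_1^2}{\alpha}-4M^2\right)r^2\ .
\end{equation}
This agrees with Eq.~(\ref{p12}) only if $b_1^2=4M^2\alpha$ and $p_2=u^2$. Hence $M\neq0$, and $a\doteq-b_1/(2M)$ satisfies $a^2=\alpha$. We have reached Eq.~(\ref{GG}) with $h=2Mr$, which proves ii).

\subsection{The angular functions}

Finally we let the angular functions be arbitrary too.

\medskip\noindent
iii) {\it An asymptotically flat separable geometry with $M\neq0$ and $J\neq0$ that solves an analytic theory is exactly Kerr geometry for all sufficiently large $r$. If the theory is polynomial, it is Kerr geometry on any region $r>r_1$ where $\Sigma$, $\Delta$ and $D$ are positive.}
\medskip

This time we begin at real infinity, with $\theta$ in a compact subinterval of $(0,\pi)$. We replace $r$ by a suitable multiple of $e^\sigma$, so that $\Delta=r^2$ and $\partial_\sigma=r\,\partial_r$. This preserves the asymptotic conditions. The functions in Eq.~(\ref{AF}) are then
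\begin{equation}
u=r^2+u_1r+\dots\ ,\quad A=r^2+A_1r+\dots\ ,\quad B=-\frac{2J}r+\dots\ ,\quad C=\frac{C_1}r+\frac{C_2}{r^2}+\dots\ ,
\end{equation}
with $A_1-u_1=2M$. In the usual spherical frame the metric is flat up to $\mathcal O(r^{-1})$. So the region is weak with $\ell=r$, the curvature is $\mathcal O(r^{-3})$, and Eq.~(\ref{W2}) applies. Since $J\neq0$, the prefactors in Eq.~(\ref{Riclambda}) have exact orders $r^{-2}$ and $r^{-5}$. We obtain
\begin{equation}
\partial_\sigma\partial_\theta\ln P=O(r^{-6})\ ,\qquad\lambda^{tt}-\lambda^{\varphi\varphi}=O(r^{-6})\ ,\qquad\lambda^{t\varphi}-\lambda^{\varphi\varphi}=O(r^{-4})\ .\label{infinity}
\end{equation}

Let $z\doteq\sin^2\theta$. By the first estimate, the coefficients of $r^{-1},\dots,r^{-5}$ in
\begin{equation}
\ln\frac{P}{\sin\theta}=\ln(u+V)-\frac12\ln(A+W)-\frac12\ln\left(1+Cz+\frac{B^2z}{A+W}\right)\label{lnP}
\end{equation}
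do not depend on $\theta$. With $\alpha\doteq-C_2$, the first three of them give
\begin{equation}
C_1=0\ ,\qquad W=2V+\alpha z+{\rm const}\ ,\qquad A_1W-2u_1V-C_3z={\rm const}\ .\label{orders}
\end{equation}
Moreover $P=w(r)\sin\theta\,[1+O(r^{-6})]$, with $w=r+O(1)$. Since $P/D=P^3/\Sigma^2$,
\begin{equation}
L=\partial_\sigma^2+\left(\frac{3\,\partial_\sigma w}{w}-\frac{2\,\partial_\sigma u}{\Sigma}\right)\partial_\sigma+\partial_\theta^2+\left(3\cot\theta-\frac{2\,\partial_\theta V}{\Sigma}\right)\partial_\theta\ ,
\end{equation}
up to first-order terms with coefficients $O(r^{-6})$. In particular $L\,r^{-j}=j(j+1)\,r^{-j}+O(r^{-j-1})$, and
\begin{equation}
\lambda^{\varphi\varphi}=\frac{2+4\cot\theta\ \partial_\theta V/\Sigma+z\,LC}{1+Cz}+O(r^{-6})=2+\frac{4\,(\cot\theta\ \partial_\theta V-\alpha z)}{r^2}+O(r^{-3})\ .\label{lpp}
\end{equation}
Up to $O(r^{-6})$, the ratio $\lambda^{t\varphi}$ depends on $\theta$ only through $-2\,\partial_\sigma u\ \partial_\sigma B/(\Sigma B)$. It is therefore a function of $r$ plus $-4V/r^2+O(r^{-3})$. The last estimate (\ref{infinity}) then requires
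\begin{equation}
V+\cot\theta\ \partial_\theta V-\alpha z={\rm const}\ .
\end{equation}
We solve this equation, use Eq.~(\ref{orders}), and absorb additive constants into $u$ and $A$:
\begin{equation}
V=-\alpha z+\beta\cos\theta\ ,\qquad W=-\alpha z+2\beta\cos\theta\ .
\end{equation}
The part of the last equation (\ref{orders}) that is odd in $\cos\theta$ gives $\beta\,(A_1-u_1)=2M\beta=0$. So $\beta=0$.

Suppose that $\alpha=0$. Then $V=W=0$ and $C_1=C_2=C_3=0$, while the coefficient of $r^{-4}$ in Eq.~(\ref{lnP}) gives $C_4=-4J^2$. Equation (\ref{lpp}) becomes $\lambda^{\varphi\varphi}=2+18\,C_4\,z/r^4+O(r^{-5})$. But $\lambda^{tt}$ is now a function of $r$ up to $O(r^{-6})$. The second estimate (\ref{infinity}) forces $C_4=0$, contrary to $J\neq0$.

Thus $\alpha\neq0$ and $V=W=y$. We change the radial coordinate once more, to $\tilde r$ with $d\tilde r=\sqrt{-\alpha/C}\,d\sigma$. The new function $\Delta$ is $-\alpha/C=r^2+O(r)$. The geometry takes the form (\ref{class}), satisfies the conditions (\ref{falloff}), and has $B\neq0$ for large $r$. By ii), it is Kerr geometry there.

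For a polynomial theory, suppose that the Kerr region ends at some radius inside $r>r_1$. At that radius $u$ and $C$ are finite, and $\Sigma>0$ on the equator. The Kerr expressions (\ref{GG}) then show, by continuity, that $\alpha C<0$ and $B\neq0$. So ii) applies around that radius, and the Kerr region does not end there. This completes the proof of iii).

\subsection{Perturbative solutions}

In an effective theory one has $H_{\mu\nu}=\sum_{j\geq1}\epsilon^jH^{(j)}_{\mu\nu}$ with each $H^{(j)}_{\mu\nu}$ polynomial, and the equations are solved modulo some power $\epsilon^{s+1}$. The proofs of ii) and iii) carry over to this setting. Functions and constants become polynomials in $\epsilon$ modulo $\epsilon^{s+1}$, and the estimates and the continuation in $\theta$ are applied to each coefficient. If $MJ\neq0$ at $\epsilon=0$, then iii) makes the zeroth-order metric a rotating Kerr metric. So the quantities we divided by, such as $M$, $J$, $\alpha$, $\Delta$, $B$, $b_1$ and $u'$, are nonzero at $\epsilon=0$ for large $r$, and hence invertible modulo $\epsilon^{s+1}$. Therefore:

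\medskip\noindent
iv) {\it A geometry that is separable, asymptotically flat and a solution modulo $\epsilon^{s+1}$, with $MJ\neq0$ at $\epsilon=0$, is Kerr geometry modulo $\epsilon^{s+1}$ at large $r$, with parameters $M(\epsilon)$, $a(\epsilon)$.}
\medskip

In particular, whenever $H^{(1)}_{\mu\nu}$ does not vanish on the Kerr background, the corrected black hole cannot be put in the asymptotically flat form (\ref{sep}) even to first order. This applies to the cubic and quartic curvature corrections studied in Refs.~\cite{Cano19,Cardoso18}.

\section{Conclusion}\label{sec:V}

In a metric theory whose equations are Einstein's plus analytic higher-derivative terms, we have found that

\medskip
i) the Kerr-Schild potential, if analytic at infinity, is that of Kerr, or of Myers and Perry in higher dimensions;

ii) four free radial functions give no new rotating solution, not even locally when the theory is polynomial;

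iii) Kerr geometry is the only possible asymptotically flat separable solution with $MJ\neq0$;

iv) the same is true at each order of an effective expansion.
\medskip

So the uniqueness found in Ref.~\cite{Ferraro14} is shared by all these theories, and it confirms within them the expectation stated there. For instance, the rotating Hayward and Bardeen metrics of Ref.~\cite{Bambi13} are not vacuum solutions of any analytic theory. Likewise, a deformation of Kerr geometry within the class (\ref{class}) cannot describe a rotating vacuum black hole of a polynomial theory.

Several hypotheses cannot be dropped. Rotation is needed, since there are static Kerr-Schild solutions other than Schwarzschild's \cite{BD85,Bueno16}. The Einstein term is needed, since Kerr-Newman geometry, like any metric with $R=0$, solves pure $R^2$ gravity. Matter fields must be absent, as the same geometry shows in Einstein-Maxwell theory. We have not treated a cosmological constant, Lagrangians that are singular at zero curvature, or variants of the algorithm whose output is neither Kerr-Schild nor separable.

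Separability of light rays alone would not be enough either. Let $\mathcal I$ be the square of the Weyl tensor, and $\Omega=1+\epsilon\,\mathcal I$. Up to a total derivative, the polynomial Lagrangian $\Omega^2R+6(\nabla\Omega)^2$ is the Einstein-Hilbert Lagrangian of $\Omega^2\mathbf g$. At large $r$ it is therefore solved by $\mathbf g=\omega^{-2}\mathbf g_{\rm Kerr}$, where $\omega$ is the root near $1$ of $\omega=1+\epsilon\,\omega^4\,\mathcal I_{\rm Kerr}$. This geometry is not Kerr's, but it has the same null geodesics. Whether every rotating solution with separable light rays is conformal to Kerr geometry remains open.

\end{document}
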